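\documentclass[10pt,twoside]{article}

\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\cores}{\mathrm{cor}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{The Rationality Problem for Linear Sections\\
of $\GG(1,N)$ and for Pfaffian Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $H^l$ be a very general linear subspace of codimension $l$ in the
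Pl\"ucker space of the Grassmannian of lines $\GG(1,N)$. For $l\le N$ the section
$\GG(1,N)\cap H^l$ is a Fano manifold, and it is known to be rational unless
$l=N$ is odd.

\noindent We prove that $\GG(1,N)\cap H^N$ is not stably rational for any odd
$N\ge7$. This decides all remaining cases. More generally, for $r\ge4$ a very
general Pfaffian hypersurface of degree $m$ in $\PP_r$ is stably rational if and
only if $r\ge 2m-1$.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Which linear sections of the Grassmannian of lines $\GG(1,N)$ are rational? The
question goes back to Severi and Roth \cite{R}, who showed that a general section
$\GG(1,N)\cap H^l$ of codimension $l\le N-1$ is rational. For $l\ge N+1$ the
canonical class is effective. This leaves $l=N$, where the section is a Fano
manifold of dimension $N-2$ with canonical bundle ${\cal O}(-1)$. For even $N$,
Bolognesi, Ciliberto and Verra \cite{BCV} have recently shown that it is rational.

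For $N=2m-1$ the section is birational to a hypersurface of degree $m$ in
$\PP_{2m-2}$, given by the Pfaffian of a skew-symmetric matrix of linear forms. This
was found by Fano for $N=5$, stated by Roth in general, and proved in detail in
\cite{BCV}. For $N=3$ one gets a conic. For $N=5$ one gets a cubic threefold, which
is irrational by Clemens and Griffiths \cite{CG} and, if very general, not stably
rational by Engel, de Gaay Fortman and Schreieder \cite{EGS}. As far as we know, the
question has not been decided for any odd $N\ge7$. We decide it for all of them.

\medskip
\noindent\textbf{Theorem \ref{sections}}
\emph{For every odd $N\ge7$ a very general section $\GG(1,N)\cap H^N$ is not stably
rational.}

\medskip
This is the boundary case $r=2m-2$ of the following result.

\medskip
\noindent\textbf{Theorem \ref{pfaffians}}
\emph{For $5\le r\le 2m-2$ a very general Pfaffian hypersurface of degree $m$ in
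$\PP_r$ is not stably rational.}

\medskip
The upper bound is sharp, since a general Pfaffian hypersurface is rational for
$r\ge2m-1$. Through the work of Totaro \cite{T}, Schreieder \cite{S}, Nicaise and
Ottem \cite{NO}, Hotchkiss \cite{H}, B\"ohning, von Bothmer, Pirutka and Zhang
\cite{BBPZ} and others, very general hypersurfaces of degree at least four are now
known to be stably irrational in all positive dimensions. Those results do not apply
to our hypersurfaces, which are special and for $r\ge6$ always singular.

\medskip
We use the specialisation method of Voisin \cite{V} and of Colliot-Th\'el\`ene and
Pirutka \cite{CP}. The difficulty is that the degeneration has to stay in the
closure of the family of Pfaffians, and that it has no variable to spare. There are
two new ingredients. In Section \ref{limits} we show that certain sums of products of
linear forms lie in this closure. In Section \ref{bundle} we construct quadric
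bundles of exactly this shape which carry a cohomological obstruction. The first of
them is the fourfold of Hassett, Pirutka and Tschinkel \cite{HPT}. For the others we
follow Schreieder \cite{S}, who, building on \cite{CO}, combined subforms of a
Pfister form with a symbol of top degree and a transcendental parameter. Related
quadrics occur in \cite{H} and \cite{BBPZ}. The quadric bundles settle the case of
odd $r$. The last variable is gained by the double cone construction of \cite{NO} and
\cite{Mo}, in the form given to it by Pavic, Lange and Schreieder \cite{PS,LS}. We
prove the version we need in the appendix.

\section{Preliminary}

We work over $\CC$. A \emph{Pfaffian} of degree $m$ is the Pfaffian of a
skew-symmetric $2m\times2m$ matrix of linear forms on $\PP_r$, and its zero scheme is
a \emph{Pfaffian hypersurface}. For $r\ge2$ a general one is integral by Bertini's
theorem. We call it \emph{very general} if the coefficients of the entries above the
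diagonal are algebraically independent over $\QQ$. In the same way we speak of a very
general $H^l$. A variety $Y$ is \emph{stably rational} if $Y\times\PP_k$ is rational
for some $k$.

\medskip
The known rational cases are the following.

\begin{theorem}[\cite{R}, \cite{BCV}]\label{known}
Let $N\ge3$. A general section $\GG(1,N)\cap H^l$ is rational if $l\le N-1$, or if
$l=N$ is even. A general Pfaffian hypersurface of degree $m\ge2$ in $\PP_r$ is
rational if $r\ge2m-1$.
\end{theorem}

Let $V=\CC^{2m}$ with $m\ge2$. The equations of a general $H^{2m-1}$ form a subspace
$W\subset\bigwedge^2V^*$ of dimension $2m-1$. The degenerate forms in $W$ make up a
general Pfaffian hypersurface $Y\subset\PP(W)=\PP_{2m-2}$ of degree $m$. We need only
the stable version of the theorem of Fano and Roth, which has a short proof.

\begin{proposition}\label{fanoroth}
For $X=\GG(1,2m-1)\cap H^{2m-1}$ the varieties $X\times\PP_1$ and $Y\times\PP_1$ are
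birational.
\end{proposition}
\emph{Proof.} Consider
\[
I=\{(w,x)\in\PP(W)\times\PP(V)\mid w(x,\cdot)=0\},\qquad
J=\{(L,x)\in X\times\PP(V)\mid x\in L\}.
\]
The variety $J$ is irreducible and birational to $X\times\PP_1$. The set $I$ is
locally defined by $2m-1$ equations, so its components have dimension at least $2m-2$.
As $W$ is general, the forms of even corank $c$ have codimension at least
$\binom c2$ in $\PP(W)$. The part of $I$ above them has dimension at most
$2m-2-\binom c2+c-1$, which is less than $2m-2$ for $c\ge4$. Hence $I$ is irreducible
and birational to $Y\times\PP_1$.

For $x\in\PP(V)$ the linear map $W\to(V/x)^*$, $w\mapsto w(x,\cdot)$, goes between
spaces of the same dimension. The fibre of $I$ over $x$ is its projectivised kernel,
and the fibre of $J$ is the projectivised kernel of its transpose. So $I$ and $J$
have the same image in $\PP(V)$, and over a dense open part of this image they are
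projectivisations of vector bundles of the same rank. \hfill$\Box$

\bigskip
Let $\cal P$ be the Zariski closure of the set of Pfaffian hypersurfaces in the
projective space of all hypersurfaces of degree $m$ in $\PP_r$. It is irreducible and
defined over $\QQ$. A form with coefficients in a field $L\supseteq\CC$ is called a
\emph{limit of Pfaffians} if it is an $L$-point of the affine cone over $\cal P$.

We will use the specialisation method in the following form. As in \cite{T}, the
special hypersurface may be reducible.

\begin{proposition}\label{criterion}
Suppose that some very general Pfaffian hypersurface of degree $m$ in $\PP_r$,
$r\ge2$, is stably rational. Let $Y$ be a hypersurface of degree $m$ in $\PP_r$ over
a field $L\supseteq\CC$, defined by a limit of Pfaffians. Then there is a finite
extension $L'$ of $L$ such that for every field $F\supseteq L'$ any two smooth
$F$-points of $Y$ have the same class in $\CH_0(Y_F)$.
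\end{proposition}
\emph{Proof.} The given hypersurface and its stable parametrisation are defined over
a finitely generated subfield of $\CC$, whose spectrum maps to the generic point of
$\cal P$ over $\QQ$. By spreading out and extending scalars we get a smooth complex
variety $T^\circ$ with a dominant morphism to $\cal P$ and the following property.
For every point of $T^\circ$ with values in a field, the corresponding hypersurface
is geometrically integral and stably rational over that field.

Choose a smooth projective compactification $T$ of $T^\circ$ to which the morphism
extends. It maps onto $\cal P$, so $Y$ comes from a point of $T$ over a finite
extension $L'$ of $L$. Since $T$ is smooth, this point extends to an
$L'[[\sigma]]$-point of $T$ whose generic point lies in $T^\circ$.

For $F\supseteq L'$ we obtain a flat family of hypersurfaces over $F[[\sigma]]$ with
special fibre $Y_F$ and stably rational generic fibre. By Hensel's lemma two smooth
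$F$-points of $Y$ extend to sections. These give two smooth rational points of the
generic fibre, which lift to a resolution of it. On a smooth projective stably
rational variety all rational points are rationally equivalent
\cite[Lemme 1.5]{CP}. So the two points are rationally equivalent on the generic
fibre, and the specialisation map for Chow groups \cite[20.3]{F} gives the claim.
\hfill$\Box$

\section{Limits of Pfaffians}\label{limits}

We build our limits by adding two rows and columns at a time to a matrix of odd size.
Let $\omega$ be an element of $\bigwedge^2\CC^{2d+1}$ whose coefficients are linear
forms. For a constant vector $c\in\CC^{2d+1}$ we define a form $P_\omega(c)$ of
degree $d$ by
\[
\frac{\omega^d}{d!}\wedge c=P_\omega(c)\;e_1\wedge\ldots\wedge e_{2d+1}.
\]
A tuple $(G_1,\ldots,G_k)$ of forms of degree $d$ will be called \emph{admissible} if
it lies in the Zariski closure of the set of all tuples
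$(P_\omega(c_1),\ldots,P_\omega(c_k))$. The tuple $(1,\ldots,1)$ is admissible, and an
admissible tuple stays so if we permute or repeat its entries.

\begin{lemma}\label{step}
Let $(G_1,\ldots,G_k)$, $k\ge3$, be admissible, and let $p_1,\ldots,p_k$ be linear
forms.
\begin{enumerate}
\item The form $\sum p_iG_i$ is a limit of Pfaffians.
\item The tuple $(p_1G_1,\,p_2G_2,\,p_3G_3,\,p_3G_4,\ldots,p_3G_k)$ is admissible.
\end{enumerate}
\end{lemma}
\emph{Proof.} Both conclusions are closed conditions, so we may assume that
$G_i=P_\omega(c_i)$. Note that $\omega^{d+1}=0$.

For the first statement we add a basis vector $e'$ and set
$\Omega=\omega+\sum p_i\,c_i\wedge e'$. Then
\[
\frac{\Omega^{d+1}}{(d+1)!}=\frac{\omega^d}{d!}\wedge\sum p_i\,c_i\wedge e',
\]
so the Pfaffian of $\Omega$ is $\sum p_iG_i$.

For the second statement we add two basis vectors $e',e''$. For $\theta\in\CC^*$ we
set $\omega'=\omega+\eta$ with
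\[
\eta=\theta p_1\,c_1\wedge e'+p_2\,e''\wedge c_2+p_3\,e'\wedge e''.
\]
Then
\[
\frac{\omega'^{\,d+1}}{(d+1)!}=\frac{\omega^d}{d!}\wedge\eta
+\theta p_1p_2\,\frac{\omega^{d-1}}{(d-1)!}\wedge c_1\wedge e'\wedge e''\wedge c_2,
\]
where the last term is absent for $d=0$. We read off
\[
P_{\omega'}(e''/\theta)=p_1G_1,\qquad P_{\omega'}(e')=p_2G_2,\qquad
P_{\omega'}(c_i)=p_3G_i+\theta R_i\quad(i\ge3)
\]
with forms $R_i$ that do not depend on $\theta$. Now let $\theta$ tend to zero.
\hfill$\Box$

\bigskip
If one thinks of a Pfaffian as a sum over the perfect matchings of a graph, the second
statement replaces a vertex by a triangle, and the limit discards the matchings that
leave the triangle three times. This is the role played by odd sets in Edmonds'
description of the matching polytope \cite{E}.

\begin{proposition}\label{products}
Let $n\ge3$, and let $w_i,A_i,B_i,C_i$ for $i=1,\ldots,n$ and $D,D'$ be arbitrary
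linear forms. Then the form
\[
\sum_{i=1}^nA_iB_i\prod_{k\ne i}w_k
\;+\;C_1C_2C_3\,\bigl(D\,w_4\cdots w_n+D'\,C_4\cdots C_n\bigr)
\]
of degree $n+1$ is a limit of Pfaffians. So is its product with any power of $w_1$.
\end{proposition}
\emph{Proof.} We start with the tuple $(1,\ldots,1)$, with entries labelled
$1,\ldots,n$ and $*$, and apply the second part of Lemma \ref{step} $n$ times. For
$i=1,2,3$ we multiply the entry $i$ by $B_i$, the entry $*$ by $C_i$, and all other
entries by $w_i$. Then we add a copy of the entry $*$ and label it $**$. For
$i=4,\ldots,n$ we multiply the entry $i$ by $B_i$, the entry $**$ by $C_i$, and all
other entries, including $*$, by $w_i$. The result is the admissible tuple with the
entries
\[
B_i\prod_{k\ne i}w_k\quad(i=1,\ldots,n),\qquad C_1C_2C_3\,w_4\cdots w_n,\qquad
C_1\cdots C_n .
\]
The first part of the lemma, with the linear forms $A_i$, $D$ and $D'$, gives the
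first claim. Adding a $2\times2$ block to a matrix multiplies its Pfaffian by a linear
form, which gives the second. \hfill$\Box$

\bigskip
We now fix the forms that will be used. Let $n\ge3$, let $\epsilon=0$ if $n=3$, and
let $\epsilon\in\CC$ be transcendental if $n\ge4$. In the variables $w_1,\ldots,w_n$
we put
\[
\Pi=w_1\cdots w_n,\qquad \lambda=w_1+w_2+w_3,\qquad \nu=w_1+w_4+w_5+\ldots+w_n .
\]
With further variables $u_1,\ldots,u_n,t$ and a parameter $\tau$ we define
\begin{equation}\label{form}
\begin{split}
P_\tau={}&\sum_{i=1}^3(u_i^2-4t^2)\frac{\Pi}{w_i}+\sum_{i=4}^nu_i^2\frac{\Pi}{w_i}\\
&+t\,(t+\tau w_1)\,\lambda\,
\bigl((\lambda+\tau t)\,w_4\cdots w_n+\epsilon\,\nu^{n-2}\bigr).
\end{split}
\end{equation}

\begin{corollary}\label{family}
For $m\ge n+1$ the form $w_1^{m-n-1}P_\tau$ is a limit of Pfaffians on $\PP_{2n}$,
both for $\tau\in\CC$ and over the field $\CC((\tau))$. After the substitution
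$t=w_1$ it is a limit of Pfaffians on $\PP_{2n-1}$.
\end{corollary}
\emph{Proof.} Take $A_i=u_i-2t$, $B_i=u_i+2t$ for $i\le3$, and $A_i=B_i=u_i$,
$C_i=\nu$ for $i\ge4$. Further take
\[
C_1=t,\quad C_2=t+\tau w_1,\quad C_3=\lambda,\quad D=\lambda+\tau t,\quad
D'=\epsilon\nu .
\]
Proposition \ref{products} gives the claims for all $\tau\in\CC$. So the equations of
$\cal P$ are satisfied identically in $\tau$. \hfill$\Box$

\section{The Quadric Bundle $Z$}\label{bundle}

In this section we work in the chart $w_1=1$. We keep writing $w_1$ where this makes
a formula more symmetric. Let
\[
\Delta=w_1^2+w_2^2+w_3^2-2(w_1w_2+w_1w_3+w_2w_3)
\]
be the conic of \cite{HPT}, and set
\[
s_1=\frac{\Delta}{w_1w_2w_3},\qquad
s_2=\epsilon\,\frac{\lambda\,\nu^{n-2}}{\Pi},\qquad s=s_1+s_2 .
\]
Later on we will also need
\begin{equation}\label{gh}
g=\frac{\lambda}{w_1w_2w_3},\qquad
h=\frac{\lambda^2}{w_1w_2w_3}+s_2=s+\frac4{w_1}+\frac4{w_2}+\frac4{w_3}.
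\end{equation}
None of $s,g,h$ is identically zero. This is clear for $n=3$, and for $n\ge4$ the
summand $s_2$ is the only one with a pole along $w_4=0$. Let $S\subset\Aff^{n-1}$ be
the open set where $\Pi$, $s$, $g$ and $h$ do not vanish. We define
\[
Z=\{f=0\}\subset S\times\Aff^n,\qquad f=\sum_{i=1}^n\frac{u_i^2}{w_i}+s .
\]
This is a smooth irreducible affine variety, fibred over $S$ in smooth affine
quadrics. Our aim is to show that its generic point is not rationally equivalent to
a constant point, not even modulo $2$.

\medskip
For a field $F\supseteq\CC$ we write $\HH^d(F)$ for the Galois cohomology with
coefficients in $\ZZ/2\ZZ$, and $(a_1,\ldots,a_d)\in\HH^d(F)$ for the symbol of
$a_1,\ldots,a_d\in F^*$. Symbols are multilinear, and they are alternating because
$-1$ is a square. We use the following standard facts, see \cite{GS}.
\begin{enumerate}
\item[(a)] If $a_1,\ldots,a_d$ are algebraically dependent over $\CC$, their symbol
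vanishes. Indeed, $\CC(a_1,\ldots,a_d)$ has cohomological dimension less than $d$.
\item[(b)] If the Pfister form $\bigotimes\langle1,a_i\rangle$ is isotropic, the
symbol vanishes \cite{EL}.
\item[(c)] Let $v$ be a discrete valuation of $F$ with residue field of characteristic
zero, and let the $a_i$ be units with reductions $\bar a_i$. The residue of
$(b,a_1,\ldots,a_d)$ is $v(b)\cdot(\bar a_1,\ldots,\bar a_d)$. If $F$ is complete,
then $(a_1,\ldots,a_d)$ vanishes if and only if $(\bar a_1,\ldots,\bar a_d)$ does.
\item[(d)] On a regular projective curve over $F$, the corestrictions to $F$ of all
the residues of a symbol of rational functions add up to zero
\cite[Proposition 2.2]{Ro}.
\end{enumerate}
To a point $z=(w,u)\in Z(F)$ we attach the symbol
\[
\alpha(z)=(w_2,\ldots,w_n)\in\HH^{n-1}(F).
\]
From now on $K=\CC(Z)$, and $\delta\in Z(K)$ is the generic point.

\begin{lemma}\label{nonzero}
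We have $\alpha(\delta)\ne0$.
\end{lemma}
\emph{Proof.} For $n=3$ let $k=\CC$. For $n\ge4$ choose an algebraically closed
subfield $k\subset\CC$ such that $\epsilon\notin k$ and $\CC$ is algebraic over
$k(\epsilon)$. Let $E_0$ be the function field of the quadric surface
\[
\frac{u_1^2}{w_1}+\frac{u_2^2}{w_2}+\frac{u_3^2}{w_3}+s_1=0
\]
over $k(w_2,w_3)$. Suppose that $(w_2,w_3)$ vanishes over $E_0$. Then the anisotropic
form $\langle1,w_2,w_3,w_2w_3\rangle$ becomes hyperbolic over $E_0$. By the subform
theorem of Cassels and Pfister \cite[X.4.5]{L} it is similar to the form of the
quadric. But the discriminant of the latter is $\Delta$, which is not a square. So
$(w_2,w_3)\ne0$ over $E_0$. This proves the lemma for $n=3$.

\medskip
Let $n\ge4$ and $E=E_0(w_4,\ldots,w_n)$. Taking residues along $w_n,\ldots,w_4$ shows
that $(w_2,\ldots,w_n)\ne0$ over $E$. By (c) the symbol stays non-zero over the field
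of Puiseux series $E'=\bigcup_jE((\epsilon^{1/j}))$. The Puiseux series with
coefficients in $k$ form an algebraically closed subfield of $E'$, into which we embed
$\CC$ over $k(\epsilon)$. The elements $w_2,\ldots,w_n$ are algebraically independent
over this subfield, so $\CC(S)\subset E'$.

In $E'$ the quotient $s/s_1$ is congruent to $1$ modulo $\epsilon$, hence a square. By
rescaling $u_1,u_2,u_3\in E_0$ and setting $u_4=\ldots=u_n=0$ we get an $E'$-point of
the generic fibre of $Z\to S$. A smooth quadric with a point is rational. Therefore
$K$ embeds over $\CC(S)$ into a purely transcendental extension of $E'$. The symbol is
non-zero over this extension, and so it is non-zero over $K$. \hfill$\Box$

\bigskip
Next we show that $\alpha$ vanishes along the whole boundary of $Z$. The conic
$\Delta$ takes care of those directions in which $w_1,w_2,w_3$ have different orders.
The summand $s_2$ was chosen to take care of all the others.

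\begin{lemma}\label{boundary}
Let $F\supseteq\CC$ be complete with respect to a discrete valuation $v$ that is
trivial on $\CC$, and let $\cal O$ be the valuation ring. If $z\in Z(F)$ does not lie
in $Z({\cal O})$, then $\alpha(z)=0$.
\end{lemma}
\emph{Proof.} For $I\subseteq\{1,\ldots,n\}$ write $w_I=\prod_{i\in I}w_i$. Because of
$w_1=1$, the Pfister form of $\alpha(z)$ is
\[
\phi=\sum_{|I|\ \mathrm{odd}}w_I\,x_I^2 .
\]
By (b) the symbol vanishes whenever $\phi$ is isotropic over $F$.

\medskip
\noindent\emph{Step 1.} We claim that
\begin{equation}\label{squares}
s_2=\sum_{I\in{\cal I}}w_I\,c_I^2
\end{equation}
with Laurent polynomials $c_I$ in $w$, where $\cal I$ is a collection of distinct
sets of odd cardinality, all different from $\{1\},\ldots,\{n\}$ and $\{1,2,3\}$.

For $n=3$ there is nothing to show. For even $n$ the factor $\epsilon\nu^{n-2}$ is a
square, and $\lambda/\Pi$ is the sum of the $1/w_I$, where $I$ runs through the
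complements of $\{1\}$, $\{2\}$ and $\{3\}$. For odd $n\ge5$ the factor
$\epsilon\nu^{n-3}$ is a square, and $\lambda\nu/\Pi$ is the sum of the $1/w_I$, where
$I$ runs through the complements of
\[
\emptyset,\qquad\{1,2\},\qquad\{1,3\},\qquad\{i,j\}\ \mbox{ with }\ i\le3<j .
\]
In both cases every $I$ has at least three elements, one of which is larger than $3$.
This proves the claim.

\medskip
\noindent\emph{Step 2.} Assume that all $w_i$ are units. If their reductions
$\bar w_2,\ldots,\bar w_n$ are algebraically dependent over $\CC$, then $\alpha(z)=0$
by (a) and (c). Otherwise $w\in S({\cal O})$. As $z\notin Z({\cal O})$, some $u_j$
has negative valuation. By Hensel's lemma $u_j^2+w_js$ is then a non-zero square
$\tilde u_j^2$. The equation $f=0$ becomes
\[
\frac{\tilde u_j^2}{w_j}+\sum_{i\ne j}\frac{u_i^2}{w_i}=0,
\]
so $\phi$ is isotropic.

\medskip
\noindent\emph{Step 3.} Assume from now on that not all $w_i$ are units. Choose a
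basis $y_1,\ldots,y_{n-1}$ of the group of Laurent monomials in $w_2,\ldots,w_n$ such
that at the point $z$ we have $v(y_1)\ne0$ and $v(y_2)=\ldots=v(y_{n-1})=0$. Then
$\alpha(z)=(y_1,\ldots,y_{n-1})$. By (a) and (c) we may assume that
$\bar y_2,\ldots,\bar y_{n-1}$ are algebraically independent over $\CC$.

In a non-zero Laurent polynomial in $w$ over $\CC$, the terms of lowest valuation add
up to a power of $y_1$ times a non-zero Laurent polynomial in $y_2,\ldots,y_{n-1}$.
The latter is a unit. So the valuation of the polynomial is the minimum of the
valuations of its terms. Moreover, by Hensel's lemma the polynomial equals the sum of
its lowest terms times a non-zero square. We distinguish two cases.

\medskip
If $v(w_1),v(w_2),v(w_3)$ are not all equal, the lowest terms of $\Delta$ add up to
$w_i^2$ or to $(w_i-w_j)^2$. Hence $s_1=w_1w_2w_3\,c^2$ for some $c\in F^*$. By
(\ref{squares}) the equation $f=0$ reads
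\[
\sum_{i=1}^nw_i\Bigl(\frac{u_i}{w_i}\Bigr)^2+w_1w_2w_3\,c^2
+\sum_{I\in{\cal I}}w_I\,c_I^2=0,
\]
and $\phi$ is isotropic.

\medskip
If $v(w_1)=v(w_2)=v(w_3)=0$, then $n\ge4$ and $v(s_1)=v(\lambda)=0$. With
$\mu=v(\nu)=\min\{0,v(w_4),\ldots,v(w_n)\}$ we find
\[
v(s_2)=(n-2)\mu-\sum_{i=4}^nv(w_i)=\mu-\sum_{i=4}^n\bigl(v(w_i)-\mu\bigr).
\]
This is at most zero, and it is zero only if all $w_i$ are units. So $v(s_2)<v(s_1)$,
and $s=s_2\,c^2$ for some $c\in F^*$. Now the equation $f=0$ reads
\[
\sum_{i=1}^nw_i\Bigl(\frac{u_i}{w_i}\Bigr)^2+\sum_{I\in{\cal I}}w_I\,(c\,c_I)^2=0 .
\]
Since $s_2\ne0$, not all $c_I$ vanish, and again $\phi$ is isotropic. \hfill$\Box$

\bigskip
The two lemmas are combined by means of Merkurjev's pairing \cite{M}.

\begin{proposition}\label{obstruction}
For any $z_0\in Z(\CC)$ the class of $\delta-z_0$ in $\CH_0(Z_K)/2$ is not zero.
\end{proposition}
\emph{Proof.} For a closed point $z$ of $Z_K$ set
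$\psi(z)=\cores_{K(z)/K}\,\alpha(z)\in\HH^{n-1}(K)$, and extend $\psi$ linearly to
zero-cycles. We show that it respects rational equivalence.

Let $\Gamma\subset Z_K$ be a closed integral curve with regular projective model
$\overline\Gamma$, and let $b\in K(\Gamma)^*$. Consider the symbol
$(b,w_2,\ldots,w_n)$ over $K(\Gamma)$. At a point $x$ of the normalisation of $\Gamma$
its residue is $v_x(b)\,\alpha(x)$ by (c). At any other point of $\overline\Gamma$ the
symbol vanishes over the completion by Lemma \ref{boundary}, so its residue is zero.
Hence (d) says that $\psi(\mathrm{div}\,b)=0$.

So $\psi$ is defined on $\CH_0(Z_K)/2$. We have $\psi(z_0)=0$, because the coordinates
of $z_0$ are squares, and $\psi(\delta)\ne0$ by Lemma \ref{nonzero}. \hfill$\Box$

\section{Pfaffians in $\PP_{2n-1}$}\label{odd}

Let $m\ge n+1\ge4$. We set $\tau=0$ and $t=w_1$ in (\ref{form}), and consider the
hypersurface
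\[
Y=\{w_1^{m-n-1}P_0=0\}\subset\PP_{2n-1}
\]
with the coordinates $w_1,\ldots,w_n,u_1,\ldots,u_n$. By Corollary \ref{family} its
equation is a limit of Pfaffians. In the chart $w_1=1$ we have by (\ref{gh})
\[
\frac{P_0}{\Pi}=\sum_{i=1}^n\frac{u_i^2}{w_i}-\sum_{i=1}^3\frac4{w_i}+h=f .
\]
So $Z$ is an open subscheme of $Y$, and $\delta$ and $z_0$ are smooth $K$-points of
$Y$. If they were rationally equivalent on $Y_K$, they would be so on $Z_K$, contrary
to Proposition \ref{obstruction}. Proposition \ref{criterion} with $L=L'=\CC$ and
$F=K$ therefore gives

\begin{proposition}\label{oddcase}
For $m\ge n+1\ge4$ a very general Pfaffian hypersurface of degree $m$ in $\PP_{2n-1}$
is not stably rational.
\end{proposition}

\section{Pfaffians in $\PP_{2n}$}\label{even}

Let again $m\ge n+1\ge4$. This time $t$ is an additional coordinate, and we consider
\[
Y=\{w_1^{m-n-1}P_\tau=0\}\subset\PP_{2n}
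\]
over the field $L=\CC((\tau))$. By Corollary \ref{family} its equation is a limit of
Pfaffians. Let $U\subset Y$ be the open subscheme where $w_1=1$, $w\in S$ and $t\ne0$.
There we replace $u_i$ by $tu_i$ and put $a=\tau t$ and $b=\tau/t$. By (\ref{gh}) we
get
\[
\frac{P_\tau}{t^2\,\Pi}
=\sum_{i=1}^n\frac{u_i^2}{w_i}-\sum_{i=1}^3\frac4{w_i}+(1+b)(h+ag)
=f+ag+bh+abg .
\]
Hence $U$ is the subscheme of $(S\times\Aff^n)\times\Aff^2$ over $L$ with the equations
\[
f+ag+bh+abg=0,\qquad ab=\tau^2 .
\]
For $\tau=0$ these equations describe two copies of $S\times\Aff^n$ that meet along
$Z$.

\medskip
Suppose that a very general Pfaffian hypersurface of degree $m$ in $\PP_{2n}$ is
stably rational, and let $L'$ be the finite extension of $L$ given by Proposition
\ref{criterion}. It has the form $L'=\CC((\pi))$ with $\tau=\pi^e$. We take
$F=K((\pi))$. Over $F$ the second equation reads $ab=\pi^{2e}$, and $g$ and $h$ are
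units on $S$. So Proposition \ref{cone} of the appendix applies with $q=2e$. It gives a
homomorphism
\[
\Phi:\CH_0(U_F)\longrightarrow\CH_0(Z_K)/2
\]
and smooth points $x,x_0\in U(F)$ with $\Phi(x)=\delta$ and $\Phi(x_0)=z_0$. By the
choice of $L'$, the points $x$ and $x_0$ are rationally equivalent on $Y_F$, hence on
$U_F$. This contradicts Proposition \ref{obstruction}.

\medskip
For $r=2n-1$ and for $r=2n$ the conditions $m\ge n+1\ge4$ are equivalent to
$5\le r\le2m-2$. Together with Proposition \ref{oddcase} we have therefore proved

\begin{theorem}\label{pfaffians}
For $5\le r\le2m-2$ a very general Pfaffian hypersurface of degree $m$ in $\PP_r$ is
not stably rational.
\end{theorem}

The known results on threefolds complete the picture.

\begin{corollary}\label{threshold}
Let $r\ge4$ and $m\ge2$. A very general Pfaffian hypersurface of degree $m$ in $\PP_r$
is rational if $r\ge2m-1$, and it is not stably rational otherwise.
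\end{corollary}
\emph{Proof.} By Theorems \ref{known} and \ref{pfaffians} only the case $r=4$, $m\ge3$
is left. A general threefold of degree $3$ or $4$ in $\PP_4$ is Pfaffian
\cite[Proposition 8.9]{B}, and a very general one is not stably rational by
\cite{EGS} and \cite{CP} respectively. For $m\ge5$ the hypersurface is smooth, since
the matrices of corank at least $4$ have codimension $6$, and its canonical class is
effective. \hfill$\Box$

\section{$\GG(1,N)\cap H^N$}

Let $N=2m-1$. If $H^N$ is very general, so is the Pfaffian hypersurface
$Y\subset\PP_{2m-2}$ of Proposition \ref{fanoroth}. For $m\ge4$ it is not stably
rational by Theorem \ref{pfaffians}. Hence we get

\begin{theorem}\label{sections}
For every odd $N\ge7$ a very general section $\GG(1,N)\cap H^N$ is not stably
rational.
\end{theorem}

We can now answer the question from the introduction for all $N$ and $l$.

\begin{corollary}
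Let $N\ge3$ and $0\le l\le2N-3$. A very general section $\GG(1,N)\cap H^l$ is rational
in the following cases:
\begin{enumerate}
\item $l\le N-1$
\item $l=N$ and $N$ is even
\item $l=N=3$.
\end{enumerate}
In all other cases it is not stably rational.
\end{corollary}
\emph{Proof.} The first two cases are contained in Theorem \ref{known}, and in the
third the section is a conic. For $l=N=5$ we use Proposition \ref{fanoroth} and
Corollary \ref{threshold}, and for odd $l=N\ge7$ we use Theorem \ref{sections}. For
$l\ge N+1$ the section is smooth of positive dimension, and its canonical bundle
${\cal O}(l-N-1)$ has a non-zero section. \hfill$\Box$

\section{Appendix: The Double Cone}

We prove the statement that was used in Section \ref{even}. It is a special case of
the obstruction of Pavic and Schreieder \cite{PS}, in the non-proper setting introduced
by Lange and Schreieder \cite{LS}.

\medskip
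Let $K$ be a field of characteristic zero, and let $M\subseteq\Aff^k_K$, $k\ge2$, be a
non-empty open set. Let $f,g,h$ be regular functions on $M$. We assume that $g$ and $h$
are units, and that $df$ does not vanish at any point of $Z=\{f=0\}$. For an even
number $q\ge2$ let $U$ be the subscheme of $M\times\Aff^2$ over $F=K((\pi))$ with the
equations
\[
f+ag+bh+abg=0,\qquad ab=\pi^q .
\]

\begin{proposition}\label{cone}
There is a homomorphism $\Phi:\CH_0(U)\to\CH_0(Z)/2$ such that the class of every
$K$-point of $Z$ is the image of a smooth $F$-point of $U$.
\end{proposition}
\emph{Proof.} Let $R=K[[\pi]]$, and let $\Sigma$ be the minimal resolution of the
$A_{q-1}$-singularity $\Spec R[a,b]/(ab-\pi^q)$. Its special fibre is a reduced chain
of curves $C_0,\ldots,C_q$. The ends $C_0$ and $C_q$ are the affine lines $b=0$ and
$a=0$. The other curves are projective lines over $K$ of self-intersection $-2$. The
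divisor of $a$ is $\sum_{i=0}^qi\,C_i$. We put
\[
D=\sum_{i=1}^{q-1}i\,C_i .
\]
Then $D\cdot C_i=0$ for $1\le i\le q-2$, and $D\cdot C_{q-1}=-q$. In particular, the
restriction of ${\cal O}(D)$ to each of the projective lines is a square.

\medskip
Let ${\cal U}\subset\Sigma\times_KM$ be defined by $f+ag+bh+abg=0$. Its generic fibre
over $R$ is $U$. Its special fibre is the union of the preimages ${\cal U}_i$ of the
$C_i$. Since $g$ and $h$ are units, we have
\[
{\cal U}_0\cong M\cong{\cal U}_q,\qquad {\cal U}_i=C_i\times Z\quad(0<i<q).
\]
We use intersection theory for schemes of finite type over $R$ \cite[20.1]{F}. Let $A$
be the Chow group of cycles of relative dimension zero on $\cal U$. It is generated by
the closures of the closed points of $U$ and by the curves in the special fibre.
Dividing $A$ by the classes of these curves gives $\CH_0(U)$.

The pull-back of $D$ to $\cal U$ is a pseudo-divisor with support
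$(C_1\cup\ldots\cup C_{q-1})\times Z$, and this support is proper over $Z$.
Intersecting with $D$ and pushing forward to $Z$ defines a homomorphism
\[
A\longrightarrow\CH_0(Z)/2 .
\]
It kills the curves in ${\cal U}_0$ and ${\cal U}_q$, because $\CH_1(M)=0$. It kills
the curves in the other ${\cal U}_i$, because there ${\cal O}(D)$ is a square. So it
induces a homomorphism $\Phi$ on $\CH_0(U)$.

\medskip
Now let $z\in Z(K)$. The values $a=\pi$, $b=\pi^{q-1}$ define a section of $\Sigma$
over $R$. Like every section, it meets exactly one of the $C_i$, and it does so
transversally. As $a$ has valuation one, this curve is $C_1$. For these values of $a$
and $b$ the equation of $\cal U$ reduces to $f=0$ modulo $\pi$. Since $df$ does not
vanish at $z$, Hensel's lemma lifts $z$ to a solution in $M(R)$. We obtain a section of
$\cal U$ whose generic point $x$ is a smooth $F$-point of $U$. The section meets $D$
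once, in a $K$-point above $z$. Hence $\Phi(x)=z$. \hfill$\Box$

\begin{thebibliography}{BBPZ}

\bibitem[B]{B} A.\ Beauville, \emph{Determinantal hypersurfaces}, Michigan Math.\ J.\
48 (2000), 39--64.

\bibitem[BBPZ]{BBPZ} C.\ B\"ohning, H.-C.\ Graf von Bothmer, A.\ Pirutka and Z.\ Zhang,
\emph{Stable irrationality of quartic hypersurfaces}, arXiv:2611.15702.

\bibitem[BCV]{BCV} M.\ Bolognesi, C.\ Ciliberto and A.\ Verra, \emph{On linear sections
of Grassmannians}, arXiv:2610.11925.

\bibitem[CG]{CG} C.\ H.\ Clemens and P.\ A.\ Griffiths, \emph{The intermediate Jacobian
of the cubic threefold}, Ann.\ of Math.\ 95 (1972), 281--356.

\bibitem[CO]{CO} J.-L.\ Colliot-Th\'el\`ene and M.\ Ojanguren, \emph{Vari\'et\'es
unirationnelles non rationnelles: au-del\`a de l'exemple d'Artin et Mumford}, Invent.\
Math.\ 97 (1989), 141--158.

\bibitem[CP]{CP} J.-L.\ Colliot-Th\'el\`ene and A.\ Pirutka, \emph{Hypersurfaces
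quartiques de dimension 3: non-rationalit\'e stable}, Ann.\ Sci.\ \'Ec.\ Norm.\
Sup\'er.\ 49 (2016), 371--397.

\bibitem[E]{E} J.\ Edmonds, \emph{Maximum matching and a polyhedron with
$0,1$-vertices}, J.\ Res.\ Nat.\ Bur.\ Standards 69B (1965), 125--130.

\bibitem[EGS]{EGS} P.\ Engel, O.\ de Gaay Fortman and S.\ Schreieder, \emph{Matroids
and the integral Hodge conjecture for abelian varieties}, arXiv:2507.15704.

\bibitem[EL]{EL} R.\ Elman and T.\ Y.\ Lam, \emph{Pfister forms and $K$-theory of
fields}, J.\ Algebra 23 (1972), 181--213.

\bibitem[F]{F} W.\ Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem[GS]{GS} P.\ Gille and T.\ Szamuely, \emph{Central Simple Algebras and Galois
Cohomology}, Cambridge University Press, 2006.

\bibitem[H]{H} J.\ Hotchkiss, \emph{The rationality problem for hypersurfaces of degree
at least five}, arXiv:2610.10509.

\bibitem[HPT]{HPT} B.\ Hassett, A.\ Pirutka and Yu.\ Tschinkel, \emph{Stable
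rationality of quadric surface bundles over surfaces}, Acta Math.\ 220 (2018),
341--365.

\bibitem[L]{L} T.\ Y.\ Lam, \emph{Introduction to Quadratic Forms over Fields},
American Mathematical Society, 2005.

\bibitem[LS]{LS} J.\ Lange and S.\ Schreieder, \emph{On the rationality problem for low
degree hypersurfaces}, arXiv:2409.12834.

\bibitem[M]{M} A.\ Merkurjev, \emph{Unramified elements in cycle modules}, J.\ London
Math.\ Soc.\ 78 (2008), 51--64.

\bibitem[Mo]{Mo} S.\ W.\ Moe, \emph{On stable rationality of polytopes}, preprint,
2023.

\bibitem[NO]{NO} J.\ Nicaise and J.\ C.\ Ottem, \emph{Tropical degenerations and stable
rationality}, Duke Math.\ J.\ 171 (2022), 3023--3075.

\bibitem[PS]{PS} N.\ Pavic and S.\ Schreieder, \emph{The diagonal of quartic
fivefolds}, Algebr.\ Geom.\ 10 (2023), 754--778.

\bibitem[R]{R} L.\ Roth, \emph{Some properties of Grassmannians}, Rend.\ Mat.\ e Appl.\
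(5) 10 (1951), 96--114.

\bibitem[Ro]{Ro} M.\ Rost, \emph{Chow groups with coefficients}, Doc.\ Math.\ 1 (1996),
319--393.

\bibitem[S]{S} S.\ Schreieder, \emph{Stably irrational hypersurfaces of small slopes},
J.\ Amer.\ Math.\ Soc.\ 32 (2019), 1171--1199.

\bibitem[T]{T} B.\ Totaro, \emph{Hypersurfaces that are not stably rational}, J.\ Amer.\
Math.\ Soc.\ 29 (2016), 883--891.

\bibitem[V]{V} C.\ Voisin, \emph{Unirational threefolds with no universal codimension
$2$ cycle}, Invent.\ Math.\ 201 (2015), 207--237.

\end{thebibliography}

\end{document}
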